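# A short proof of the Zubkov–Marko theorem on the center of Dist(GL(m|n))

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zubkov and Marko described the center of the distribution algebra of $GL(m|n)$ in characteristic $p$ by means of an explicit integral on each Frobenius kernel. They also computed the center and its Harish-Chandra image for $GL(1|1)$. We give short, self-contained proofs of these results. The explicit integral is recognized by the fact that its Fourier transform is constant, and this follows from Gaussian elimination.

## 1. Results

Let $K$ be a field of characteristic $p>0$. Odd elements of a supercommutative algebra are assumed to square to zero, and "center" means supercenter. The identity element of a group is denoted by $I$.

A supergroup $R$ is *infinitesimal* if $K[R]$ is finite-dimensional and its augmentation ideal $\mathfrak m$ is nilpotent. Then $\operatorname{Dist}(R)=K[R]^*$, with the product
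$$(\phi\psi)(f)=\sum(-1)^{|\psi||f_1|}\phi(f_1)\psi(f_2),\qquad \text{where }\Delta f=\sum f_1\otimes f_2 .$$
A *right integral* is an element $\nu$ such that $\nu\phi=\phi(1)\nu$ for all $\phi$. Left integrals are defined symmetrically. For $f\in K[R]$, define $\phi\cdot f\in\operatorname{Dist}(R)$ by $(\phi\cdot f)(f')=\phi(ff')$.

We cite [ZM] by the numbering of its arXiv text.

**Theorem 1** ([ZM, §2 and Lemma 5.8]). *Let $R$ be a normal infinitesimal subgroup of an algebraic supergroup $G$. The right integrals of $\operatorname{Dist}(R)$ form a homogeneous line $K\nu$, on which $G$ acts by conjugation through a character $\chi$. The map $f\mapsto\nu\cdot f$ is a bijection $K[R]\to\operatorname{Dist}(R)$, and it restricts to a bijection*
$$\{f\in K[R]: f(gxg^{-1})=\chi(g)f(x)\text{ for all points } g \text{ of } G\}\longrightarrow \operatorname{Dist}(R)^G .$$

Now let $G=GL(m|n)$, with matrix coordinates $c_{ij}$, diagonal torus $T$, and upper and lower unitriangular subgroups $U^\pm$. Fix $r\ge1$, and put $q=p^r$ and $t_{ij}=c_{ij}-\delta_{ij}$. The Frobenius kernel $G_r$ has coordinate algebra $K[t_{ij}]/(t_{ij}^q)$. This algebra has a basis of monomials in which $t_{ij}$ has exponent at most
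$$N_{ij}=\begin{cases}q-1&\text{if $t_{ij}$ is even,}\\ 1&\text{if $t_{ij}$ is odd.}\end{cases}$$
Write $D_r=\operatorname{Dist}(G_r)$ and $D=\operatorname{Dist}(G)=\bigcup_rD_r$. The center $Z(D)$ is the union of the spaces $Z_r=Z(D)\cap D_r$.

For $i\ne j$, the divided power $e_{ij}^{(k)}\in D_r$ extracts the coefficient of the monomial $t_{ij}^k$. Put
$$u^+=\prod_{i<j}e_{ij}^{(N_{ij})},\qquad u^-=\prod_{i>j}e_{ij}^{(N_{ij})},$$
with each product taken in any order. The characters $c^\lambda=\prod_i c_{ii}^{\lambda_i}$, for $\lambda\in(\mathbb Z/q)^{m+n}$, form a basis of $K[T_r]$. Since they are group-like, the dual basis consists of orthogonal idempotents $1_\lambda\in\operatorname{Dist}(T_r)$.

The main theorem is the following.

**Theorem 2** ([ZM, Theorem 6.13, Corollary 6.2 and Lemma 6.3]). *The element*
$$\nu_r=u^+u^-1_0=1_0u^+u^-$$
*is a nonzero two-sided integral of $D_r$ and is central in $D$. The map $f\mapsto\nu_r\cdot f$ gives isomorphisms of superspaces*
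$$K[G_r]^G\cong D_r^G=Z_r,\qquad K[G_r]^{G_r}\cong D_r^{G_r}=Z(D_r).$$

For $G=GL(1|1)$, put
$$E=e_{12}^{(1)},\qquad F=e_{21}^{(1)},\qquad w_\lambda=F1_\lambda E,\qquad \alpha=(1,-1).$$
Write $|\lambda|$ for the sum of the coordinates of $\lambda$, and let $O_k=\{\lambda:|\lambda|=k\}$ for $k\in\mathbb Z/q$. Define functions $x_{ij}$ by the unique factorization
$$\begin{pmatrix}c_{11}&c_{12}\\c_{21}&c_{22}\end{pmatrix}=\begin{pmatrix}1&0\\x_{21}&1\end{pmatrix}\begin{pmatrix}x_{11}&0\\0&x_{22}\end{pmatrix}\begin{pmatrix}1&x_{12}\\0&1\end{pmatrix},\tag{1}$$
and put $x^\lambda=x_{11}^{\lambda_1}x_{22}^{\lambda_2}$.

**Theorem 3** ([ZM, Theorems 8.2, 8.10 and 8.11]). *Let $G=GL(1|1)$, and let $\mathrm{HC}:D\to\operatorname{Dist}(T)$ be the Harish-Chandra projection, along $FD+DE$. As $k$ runs over $\mathbb Z/q$ and $\lambda$ over $O_k$, each row of the table gives a basis of the indicated space.*

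| Space | $p\mid k$ | $p\nmid k$ |
|---|---|---|
| $Z_r$ | $w_\lambda$ and $\sum_{\mu\in O_k}1_\mu$ | $k1_\lambda+w_{\lambda+\alpha}-w_\lambda$ |
| $\mathrm{HC}(Z_r)$ | $\sum_{\mu\in O_k}1_\mu$ | $1_\lambda$ |
| $K[G_r]^G$ | $x^\lambda$ and $\sum_{\mu\in O_k}x^\mu x_{21}x_{12}$ | $x^\lambda-x^{\lambda+\alpha}+k\,x^{\lambda+\alpha}x_{21}x_{12}$ |

Section 6 translates these formulas into the notation of [ZM].

### Previous work

Haboush [H] related central distributions to adjoint invariants for semisimple groups and found the explicit integral in that case. Theorems 1–3 are due to Zubkov and Marko, whose proofs run as follows.

- Theorem 1 is deduced from the super version of the fundamental theorem of Hopf modules.
- The formula in Theorem 2 starts from Haboush's formulas for the even subgroup. It extends them through semidirect products to unipotent and parabolic subgroups, and ends with a commutator computation for the odd simple root.
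- Theorem 3 is obtained by computing $K[G_r]^G$ with superderivations, then transporting the result to $D_r$ by coproduct formulas and binomial identities.

I know of no other proof of the formula in Theorem 2, or of Theorem 3. There is related later work. Masuoka, Shibata and Shimada [MSS] study integrals on supergroups using bosonization. Shibata [S] decides when the Frobenius kernels of a split quasireductive supergroup have two-sided integrals, using the formula for $\chi$ from [ZM]. Marko and Zubkov [MZ] use the idempotents $1_\lambda$, and obtain a necessary condition on Harish-Chandra images by commuting with an odd root vector. For its sufficiency in $GL(1|1)$ they quote [ZM].

### What is new

The contribution is the proof. We attach to each distribution $\phi$ a function $\hat\phi$ with the same symmetries. For reasons of degree and weight, $\nu_r$ is invariant under $U_r^+$ and $T_r$ on the left and under $U_r^-$ on the right. Since $G_r=U_r^+T_rU_r^-$, the function $\hat\nu_r$ is constant. Thus $\nu_r$ has all the required symmetries.

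This argument treats even and odd roots alike. It uses no Hopf modules, no results of Haboush, no PBW theorem or Kostant form, and no commutation relations between root vectors. Theorem 3 then reduces to one difference equation, obtained by completing the commutator computation of [MZ] in the basis of idempotents.

The transform itself is a form of the classical Fourier transform of a finite-dimensional Hopf algebra; see [LS] and [VD] for the underlying theory. The idea of reading $\chi$ off the top monomial comes from [J, I.9.7] and is also used in [ZM]. No result from the references is assumed below.

## 2. Distributions and points

Let $R$ be infinitesimal and $A=K[R]$. A *point* of $R$ is an element of $R(C)$, where $C$ is any supercommutative $K$-superalgebra. Identities between functions can be checked on points.

We identify $C\otimes A^*$ with the space of right $C$-linear maps $A\otimes C\to C$ by
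$$(c\otimes\phi)(f\otimes c')=c\,\phi(f)\,c'.$$
We write $\phi_x(f(x))$ for $\phi(f)$ when the variable needs a name. An automorphism $\sigma$ of the superscheme $R$, defined over $C$, acts on distributions by
$$(\sigma_*\phi)(f)=\phi_x\big(f(\sigma(x))\big).$$

Let $b$ run over a homogeneous basis of $A$, with dual basis $b^*$. Evaluation at a point $g$ is the even element $\delta_g=\sum_b b(g)\otimes b^*$. The definition of the product gives
$$(\delta_g\phi\,\delta_h)(f)=\phi_x\big(f(gxh)\big).$$
At the generic point $g=\mathrm{id}\in R(A)$, the coefficients $b(g)=b$ are linearly independent. Comparing these coefficients shows that
$$\begin{aligned}
\phi\text{ is a left integral}&\iff\delta_g\phi=\phi\ \text{ for all points }g,\\
\phi\text{ is a right integral}&\iff\phi\,\delta_g=\phi\ \text{ for all points }g,\\
\phi\text{ is central in }A^*&\iff\delta_g\phi=\phi\,\delta_g\ \text{ for all points }g.
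\end{aligned}\tag{2}$$
These conditions say that $\phi$ is invariant under left translation, right translation and conjugation, respectively.

## 3. Proof of Theorem 1

**The transform.** Since $\mathfrak m$ is nilpotent, there is a homogeneous $\omega\ne0$ in $A$ with $\omega\mathfrak m=0$. Thus $\omega(z)P(z)=\omega(z)P(I)$ for every $P\in A\otimes C$. Taking $z=xy^{-1}$ and $P(z)=f(zy)$ gives
$$\omega(xy^{-1})f(x)=\omega(xy^{-1})f(y).$$
For $\phi\in A^*$, define $\hat\phi\in A$ by
$$\hat\phi(y)=\phi_x\big(\omega(xy^{-1})\big).$$
Then, for homogeneous $f$,
$$\hat\phi(I)=\phi(\omega),\qquad \widehat{\phi\cdot f}=(-1)^{|f||\omega|}\,\hat\phi f.\tag{3}$$

By (3), the image of the transform is an ideal of $A$ not contained in $\mathfrak m$. It is therefore all of $A$. As $\dim A^*=\dim A$, the transform is bijective.

Define $\nu$ by $\hat\nu=1$; it has the parity of $\omega$. By (3), the transform of $\nu\cdot f$ is $(-1)^{|f||\omega|}f$. Hence $f\mapsto\nu\cdot f$ is bijective.

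**The character.** The annihilator of $\mathfrak m$ in $A^*$ is the line $(A/\mathfrak m)^*$. By (3) and bijectivity, its annihilator in $A$ is also a line, which must be $K\omega$. Conjugation by $g\in G(C)$ preserves $\mathfrak m\otimes C$, and hence preserves its annihilator $\omega\otimes C$. Therefore
$$\omega(gxg^{-1})=\chi(g)\,\omega(x)$$
for a character $\chi$ of $G$.

**Symmetries.** Let $g,h\in G(C)$ satisfy $gh\in R(C)$. Then $\sigma(x)=gxh$ is an automorphism of the superscheme $R$ over $C$. Since $\sigma(x)\sigma(y)^{-1}=gxy^{-1}g^{-1}$, we have
$$\widehat{\sigma_*\phi}\,(\sigma(y))=\phi_x\big(\omega(\sigma(x)\sigma(y)^{-1})\big)=\chi(g)\,\hat\phi(y).\tag{4}$$
The transform remains bijective after extending scalars to $C$. Consequently,
$$\phi\text{ is invariant under }x\mapsto gxh\iff\hat\phi(gyh)=\chi(g)\,\hat\phi(y)\ \text{ for all }y.\tag{5}$$

First take $g=I$. By (2) and (5), $\phi$ is a right integral exactly when $\hat\phi$ is constant, that is, when $\phi\in K\nu$.

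Now take $h=g^{-1}$. Then (4) gives $\sigma_*\nu=\chi(g)\nu$. Finally, (5) applied to $\phi=\nu\cdot f$ gives the description of $\operatorname{Dist}(R)^G$. ∎

## 4. Proof of Theorem 2

We use two elementary facts about $G=GL(m|n)$.

**(a)** *Every point of $G_s$ is a product $udv$ of points of $U_s^+$, $T_s$ and $U_s^-$.*

Indeed, $G_s(C)$ consists of the matrices congruent to $I$ modulo the nil ideal $\{c\in C_0:c^{p^s}=0\}\oplus C_1$. In Gaussian elimination, started from the lower right corner, all pivots are therefore invertible and all multipliers lie in this ideal. The resulting $u$ and $v$ are products of elementary matrices $X_{ij}(a)$. Here $X_{ij}(a)$, for $i\neq j$, differs from $I$ by the entry $a$ in position $(i,j)$.

**(b)** *A function on $G$ that vanishes on every $G_s$ is zero.*

This holds because $K[G]$ embeds in the power series superalgebra $K[[t_{ij}]]$.

By (2), $Z(D_r)=D_r^{G_r}$, and an element $\phi\in D_r$ is central in $D$ exactly when it is invariant under conjugation by every $G_s$. Applying (b) to the functions $g\mapsto\phi_x(f(gxg^{-1}))-\phi(f)$ gives $Z_r=D_r^G$.

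We now apply Section 3 to $R=G_r$, taking for $\omega$ the top monomial
$$\omega=\prod_{i,j}t_{ij}^{N_{ij}}.$$
It has $2mn$ odd factors, so $\omega$ and $\nu$ are even.

**Step 1: $\chi=1$.** Since $N_{ij}=N_{ji}$, conjugation by $T$ fixes $\omega$. Thus $\chi|_T=1$. The polynomial $\chi(X_{ij}(a))$ in $a$ is unchanged under conjugation by $T$, which rescales $a$ by an arbitrary unit. It is therefore the constant $1$. By (a), $\chi=1$ on every $G_s$, and by (b), $\chi=1$ on $G$.

By (5), $\nu$ is now invariant under both translations and under conjugation by $G$. So it is a two-sided integral and is central in $D$. Theorem 1, with ambient group $G$ and then $G_r$, gives the two isomorphisms with $\nu$ in place of $\nu_r$. It remains to prove that $\nu_r=\pm\nu$.

**Step 2: $\hat\nu_r$ is constant.** Grade $K[U_r^\pm]$ by giving $t_{ij}$ the degree $|i-j|$. The coproduct preserves this grading, so $\operatorname{Dist}(U_r^\pm)$ is a graded algebra with $K$ in degree zero. The element $u^\pm$ lies in the top degree. It is therefore annihilated on both sides by all elements of positive degree, so it is a two-sided integral of $\operatorname{Dist}(U_r^\pm)$. Also, $1_0$ is an integral of $\operatorname{Dist}(T_r)$.

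The $T$-weights of $u^+$ and $u^-$ are opposite. Thus $u^+u^-$ is fixed by $T$ and commutes with $\operatorname{Dist}(T_r)$. This proves
$$\nu_r=u^+u^-1_0=1_0u^+u^-.$$
By (2), the first expression is left invariant under $U_r^+$. The second is left invariant under $T_r$ and right invariant under $U_r^-$. By (5), $\hat\nu_r$ has the same invariances. In the notation of (a),
$$\hat\nu_r(udv)=\hat\nu_r(I).$$
So $\hat\nu_r$ is constant.

**Step 3: the constant is $\pm1$.** By (3), the constant is $\nu_r(\omega)$. To evaluate this product of distributions, substitute the matrix
$$\prod_{i<j}X_{ij}(a_{ij})\ \prod_{i>j}X_{ij}(a_{ij})\ \operatorname{diag}(1+a_{ii})$$
into $\omega$, with the factors ordered as in $u^+u^-1_0$. Then apply each factor of $\nu_r$ to its own variables. Here we work in $K[a_{ij}]/(a_{ij}^q)$, where $a_{ij}$ has the parity of $t_{ij}$.

The substitution sends $t_{ij}$ to $a_{ij}$ plus terms of total degree at least two. Since $\omega$ already has the largest possible total degree, it is sent to $\prod a_{ij}^{N_{ij}}$. Each $e_{ij}^{(N_{ij})}$ takes the value $1$ on its factor, and
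$$1_0\Big(\prod_i(c_{ii}-1)^{q-1}\Big)=(-1)^{(q-1)(m+n)}=1.$$
Hence $\nu_r(\omega)=\pm1$, the sign coming from the odd factors. Therefore $\hat\nu_r=\pm1$ and $\nu_r=\pm\nu$. ∎

## 5. Proof of Theorem 3

**Basis and relations.** By (1), multiplication $U_r^-\times T_r\times U_r^+\to G_r$ is an isomorphism of superschemes. Hence $K[G_r]$ and $D_r$ have the dual bases
$$x^\lambda x_{21}^ix_{12}^j\quad\text{and}\quad(-1)^{ij}F^i1_\lambda E^j,\qquad i,j\in\{0,1\}.\tag{6}$$
As this holds for every $r$, the algebra $D$ is generated by $\operatorname{Dist}(T)$, $E$ and $F$. In $D_r$ we have
$$E^2=F^2=0,\qquad E1_\lambda=1_{\lambda+\alpha}E,\qquad 1_\lambda F=F1_{\lambda+\alpha},\qquad EF+FE=-\sum_\lambda|\lambda|1_\lambda.\tag{7}$$

The squares vanish by the grading in Step 2 above. For the next two relations, take the generic point $d$ of $T_r$, so that $\delta_d=\sum_\lambda c^\lambda(d)1_\lambda$. They follow by comparing coefficients in
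$$\delta_dE=c^\alpha(d)E\delta_d,\qquad F\delta_d=c^\alpha(d)\delta_dF.$$
Finally, the superbracket $EF+FE$ is a derivation at $I$, so it is determined by its values on the $c_{ij}$. By the product formula these values are $-\delta_{ij}$. Thus it lies in $\operatorname{Lie}(T)$ and takes the value $-|\lambda|$ on $c^\lambda$. The minus sign is the Koszul sign, and agrees with [ZM, §8].

**The center.** Every element of $Z_r=D_r^G$ has $T$-weight zero, so it has the form
$$z=\sum_\lambda(a_\lambda1_\lambda+b_\lambda w_\lambda).$$
Any such $z$ is even and commutes with $\operatorname{Dist}(T)$. By (7),
$$\begin{aligned}
Ez-zE&=\sum_\lambda\big(a_{\lambda-\alpha}-a_\lambda-|\lambda|b_\lambda\big)\,1_\lambda E,\\
zF-Fz&=\sum_\lambda\big(a_{\lambda-\alpha}-a_\lambda-|\lambda|b_\lambda\big)\,F1_\lambda .
\end{aligned}$$
Therefore $z$ is central if and only if
$$a_{\lambda-\alpha}-a_\lambda=|\lambda|\,b_\lambda\qquad\text{for all }\lambda.\tag{8}$$
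The sets $O_k$ are the orbits of $\lambda\mapsto\lambda+\alpha$, so we can solve (8) on each of them separately.

- If $p\mid k$, then $a$ is constant on $O_k$ and $b$ is arbitrary.
- If $p\nmid k$, then $a$ is arbitrary and determines $b$. Taking $a$ equal to $k$ at $\lambda$ and to $0$ elsewhere gives $k1_\lambda+w_{\lambda+\alpha}-w_\lambda$.

This proves the first row of the table. The second row follows because $\mathrm{HC}$ fixes each $1_\lambda$ and kills each $w_\lambda$.

**The invariants.** By (7), $\nu_r=EF1_0=-FE1_0=-w_\alpha$. By (6), this distribution extracts the coefficient of $x^\alpha x_{21}x_{12}$. Hence
$$\nu_r\cdot x^\lambda=-w_{\alpha-\lambda},\qquad \nu_r\cdot(x^\lambda x_{21}x_{12})=1_{\alpha-\lambda}.$$
In particular,
$$\nu_r\cdot\big(x^\lambda-x^{\lambda+\alpha}+k\,x^{\lambda+\alpha}x_{21}x_{12}\big)=-\big((-k)1_{-\lambda}+w_{-\lambda+\alpha}-w_{-\lambda}\big).$$
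Thus the bijection $f\mapsto\nu_r\cdot f$ carries the third-row entries for $k$ onto the first-row entries for $-k$, up to sign. By Theorem 2, the third row is a basis of $K[G_r]^G$. ∎

## 6. Comparison with the notation of [ZM]

In this section, represent weights by integer vectors with entries in $\{0,\dots,q-1\}$, and let a bar denote reduction to this range. The elements $\binom e\beta=\prod_i\binom{e_{ii}}{\beta_i}$ of $\operatorname{Dist}(T_r)$ are dual to the monomials $\prod_i(c_{ii}-1)^{\beta_i}$. Expanding these monomials by the binomial theorem gives
$$1_\lambda=\sum_\beta(-1)^{|\beta|-|\lambda|}\binom\beta\lambda\binom e\beta .$$
Hence the elements defined in [ZM] are
$$h_\lambda:=\sum_\beta(-1)^{|\beta|}\binom\beta\lambda\binom e\beta=(-1)^{|\lambda|}1_\lambda,\qquad \Delta_T^{(r)}=h_0=1_0 .$$
Their integral $u_1^+u_0^+u_1^-u_0^-\Delta_T^{(r)}$ is our $\nu_r$, with the odd factors of $u^+$ and of $u^-$ written first.

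For $GL(1|1)$, their element $g_\lambda$ is obtained from $h_\lambda$ by replacing $e$ with $e+\alpha$ and multiplying on the right by $FE$. Therefore
$$g_\lambda=(-1)^{|\lambda|}1_{\lambda-\alpha}FE=(-1)^{|\lambda|}w_\lambda.$$
Their generators of $Z_r$ are $g_\lambda$ and $\sum_{\mu\in O_k}(-1)^{|\mu|}h_\mu$ when $p\mid k$, and
$$(-1)^{|\lambda|+|\overline{\lambda+\alpha}|}g_{\overline{\lambda+\alpha}}-g_\lambda+|\lambda|h_\lambda=(-1)^{|\lambda|}\big(k1_\lambda+w_{\lambda+\alpha}-w_\lambda\big)$$
when $p\nmid k$. Up to sign, these are exactly the elements in the first row of Theorem 3.
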